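\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\O}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\St}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cond}{\mathfrak c}
\newcommand{\wt}{\widetilde}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nm}{Nm}
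\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title[Cohomology of relative Prym varieties]{The cohomology of the relative Prym varieties of an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the normalization of the relative Prym variety that Arbarello, Sacc\`a and Ferretti attach to a primitive, non-hyperelliptic linear system $|C|$ on a general Enriques surface. We prove a formula of G\"ottsche type for the Hodge structure on the intersection cohomology $\IH^i(P)$. It is a sum over the decompositions of the class of $C$, and it holds in an explicit range of degrees which always contains $i<2\phi(C)$. We also prove that $P$ is an orbifold in exactly three cases, of dimensions $4$, $6$ and $10$, and that in the other cases it has no projective crepant resolution by an orbifold. For the three orbifolds the formula holds in every degree, and so it gives all their Hodge numbers.
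\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology of a smooth Beauville--Mukai system can be found without looking at any singular fiber: one deforms the system to a Hilbert scheme of points and applies G\"ottsche's formula. When Jacobians are replaced by Prym varieties, the total space is usually singular and this shortcut is lost. The purpose of this paper is to show that a formula of the same kind can still be extracted from the fibration.

Let $T$ be a general Enriques surface and let $f:S\to T$ be its K3 cover. To a primitive linear system $|C|$ of genus $g=n+1\ge2$ on $T$, Arbarello, Sacc\`a and Ferretti \cite{ASF} attach a projective variety of dimension $2n$, fibered over $|C|=\PP^n$ in the Prym varieties of the covers $f^{-1}(C)\to C$. We use the model given by the polarization $f^*C$, and we call its normalization $P$. They prove that $P$ is birational to a manifold of K3$^{[n]}$-type if $|C|$ is hyperelliptic, and that it has no symplectic resolution otherwise. They also prove that its resolutions are simply connected and, for odd $g$, have $h^{2,0}=1$. Building on this, Brakkee, Camere, Grossi, Pertusi, Sacc\`a and Viktorova \cite{BCGPSV} show that the construction gives irreducible symplectic varieties, a statement which controls the numbers $h^{p,0}$. The four-dimensional case is studied by Kong and Sawon \cite{KS}, and we claim no novelty for it. Our concern is the interior of the Hodge diamond, in any dimension.

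The computation has three steps. We first determine the decomposition theorem for $P\to|C|$ over a large open set. Its summands correspond to the ways of breaking $C$ into two pieces. This is the pattern found by Laumon and Ng\^o \cite{LN} for unitary Hitchin systems, and we obtain it from Ng\^o's support theorem \cite{Ngo}, in the manner of de Cataldo, Rapagnetta and Sacc\`a \cite{dCRS}.

Next we express each summand through the Hilbert schemes of points of the curves, with coefficients in a local system of rank one defined by $f$. This idea is due to Yun \cite{Yun}. It is a twisted form of the Macdonald formula of \cite{MY,MS}.

Finally we compute the twisted cohomology of these Hilbert schemes by counting sheaves of all ranks on $T$. The model here is the formula of Kawai--Yoshioka \cite{KY} and Toda \cite{Toda} for K3 surfaces, which Oberdieck \cite{Ob1,Ob2} carried over to the Enriques Calabi--Yau threefold and refined. We give a direct proof of the version that we need. The twist makes the formula computable: moduli spaces of sheaves of even rank and primitive determinant contribute zero, while those of odd rank contribute like Hilbert schemes of points of $T$.

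To state the results, let $W\subset H^2(S,\Q)$ be the anti-invariant part for the covering involution. Its Hodge numbers are $(1,10,1)$. We regard a direct sum of pure Hodge structures as graded by weight, we set
\[
\sV=\Q\oplus\big(W\oplus\Q(-1)^{2}\big)\oplus\Q(-2),
\]
and we define $\sF_0=\Q$, $\sF_1=\sV$, $\sF_2,\dots$ by
\begin{equation}\label{fock}
\bigoplus_{m\ge0}\sF_m\,z^m=\Sym\Big(\bigoplus_{j>0\text{ odd}}\sV(1-j)\,z^j\ \oplus\bigoplus_{j>0\text{ even}}\Q(-j)^{8}\,z^j\Big).
\end{equation}
For an effective numerical class $\beta$ on $T$ put $n(\beta)=\beta^2/2$. Put $d(\beta)=n(\beta)$ if $\beta^2>0$, put $d(me)=\lfloor m/2\rfloor$ if $e$ is primitive and isotropic, and put $d(0)=0$. Define
\begin{equation}\label{defb}
b(\beta)=\max\{d(\alpha)+d(\beta-\alpha)\},\qquad c(\beta)=n(\beta)-b(\beta),
\end{equation}
where $\alpha$ runs over the effective \emph{non-primitive} classes such that $\beta-\alpha$ is effective or zero. If there is no such $\alpha$, then $b=-\infty$ and $c=\infty$. As usual, $\phi=\phi(C)$ is the minimum of $e\cdot C$ over the effective isotropic classes $e$, and $|C|$ is hyperelliptic exactly when $\phi=1$.

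\begin{theorem}\label{main}
Let $|C|$ be a primitive, non-hyperelliptic linear system of genus $g=n+1$ on a general Enriques surface, and set $c=c(C)$. Then $c\ge\phi$. For $i<2c$ and for $i>4n-2c$, the Hodge structure $\IH^i(P,\Q)$ is isomorphic to the part of weight $i$ of
\begin{equation}\label{formula}
\bigoplus_{\{\beta_1,\dots,\beta_k\}}\Big(\sF_{n(\beta_1)}\otimes\cdots\otimes\sF_{n(\beta_k)}\Big)\Big(-\sum_{l<m}\beta_l\cdot\beta_m\Big)^{\oplus 4^{k-1}} .
\end{equation}
The sum is over the sets of $k\ge1$ distinct primitive effective classes whose sum is the class of $C$.
\end{theorem}

\begin{cor}\label{stable}
For $i<2\phi$, the dimension of $\IH^i(P,\Q)$ is the coefficient of $t^i$ in
\[
\prod_{j>0\text{ \rm odd}}(1-t^{2j})^{-14}\prod_{j>0\text{ \rm even}}(1-t^{2j})^{-10}=1+14t^2+115t^4+714t^6+\cdots .
\]
Moreover $\IH^2(P,\Q)\cong W\oplus\Q(-1)^2$, whatever the parity of $g$.
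\end{cor}

The second theorem sharpens the non-existence of symplectic resolutions, and gives the whole cohomology of all the orbifolds that occur.

\begin{theorem}\label{main_orb}
Keep the hypotheses of Theorem \ref{main}.

i) If $(g,\phi)$ is not one of $(3,2)$, $(4,2)$, $(6,3)$, then there is no projective, birational, crepant morphism $P'\to P$ such that $P'$ has quotient singularities.

ii) In these three cases $P$ has quotient singularities, and its cohomology is as follows.
\[
\begin{array}{c|c|l|l}
(g,\phi)&\dim P& H^*(P,\Q)& b_0,b_2,\dots,b_{2n}\\ \hline
(3,2)&4&\sF_2\oplus\Q(-2)^{36}&1,\,14,\,150\\
(4,2)&6&\sF_3\oplus\sF_1(-2)^{12}\oplus\Q(-3)^{128}&1,\,14,\,127,\,996\\
(6,3)&10&\sF_5\oplus\sF_2(-3)^{40}\oplus\sF_1(-4)^{180}\oplus\Q(-5)^{1224}&1,\,14,\,115,\,754,\,4430,\,24292
\end{array}
\]
\end{theorem}

Outside these three cases $c$ is finite, and we do not determine $\IH^i(P)$ for $2c\le i\le 4n-2c$. Section \ref{remarks} says what is missing.

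\section{Notation}\label{notation}

We write $K$ for the canonical bundle of $T$, $\iota$ for the covering involution of $S$, and $\eta$ for the non-trivial rational local system of rank one on $T$. Thus $H^*(T,\eta)=W$. As in \cite{ASF}, $\NS$ is the group of line bundles modulo numerical equivalence, and $T$ is \emph{general} if $\NS(S)=f^*\NS(T)$. We always assume this. A line bundle is \emph{primitive} if its class in $\NS(T)$ is primitive. Effective classes are non-zero, and $e$ denotes a primitive isotropic effective class.

We use the following standard facts (\cite{CD}, \cite[Section 2 and Appendix]{ASF}). A numerically non-trivial line bundle $L$ is effective if and only if it lies in the closed positive cone. In that case $\dim|L|\le d(L)$, with equality if $L$ is primitive. If $L$ is primitive or $L^2>0$, the general member of $|L|$ is smooth and has connected preimage in $S$. If $L^2>0$, then $\phi(L)^2\le L^2$. An irreducible curve whose class is not divisible by two has irreducible preimage.

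\begin{defin}
An effective divisor on $T$ is \emph{good} if each of its non-zero effective subdivisors, including itself, has primitive class. We denote by $U_L\subset|L|$ the open set of good curves.
\end{defin}

A good curve is reduced, and each of its components has irreducible preimage in $S$. If $L$ is not primitive then $U_L$ is empty. By \eqref{defb},
\begin{equation}\label{bad}
\dim\big(|L|\smallsetminus U_L\big)\le b(L).
\end{equation}

Let $L=\O(C)$ be primitive with $L^2=2n>0$, and let $D=f^{-1}(C)$. Let $M$ be the moduli space of $D$-semistable sheaves on $S$ with Mukai vector $(0,D,-2n)$. The functor $\tau(F)=\mathcal Ext^1(\iota^*F,\O_S(-D))$ defines a regular symplectic involution of $M$. On a line bundle $N$ on an invariant curve it acts by $N\mapsto\iota^*N^{-1}$. The variety $P$ is the normalization of the component of $\Fix(\tau)$ which contains $\O_{f^{-1}(C)}$ for general $C\in|L|$. The support gives a morphism $\nu:P\to|L|$.

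The locus $\Fix(\tau)$ is smooth at every stable sheaf. A line bundle of multidegree zero on a reduced member of $|D|$ is stable, because its restriction to a proper subcurve $D'$ has Euler characteristic $-D'^2/2>-D\cdot D'/2$.

Intersection complexes are normalized so as to be generically in degree zero. By \cite[Proposition 1.1]{BCGPSV}, $P$ is a symplectic variety, and $\nu$ is a Lagrangian fibration. By \cite[Propositions 3.3 and 3.4]{MM}, the iterated singular loci therefore stratify $P$ by symplectic manifolds, the image of each stratum has half its dimension, and
\begin{equation}\label{bound}
R^j\nu_*\IC_P=0\qquad\text{for } j>2n .
\end{equation}

Let $\bK$ be the Grothendieck ring of polarizable rational Hodge structures, tensored with $\Q$. It is graded by weight. We put $q=[\Q(-1)]$. For a complex of mixed Hodge modules $\mathcal K$ on $X$ we put $\chi_c(X,\mathcal K)=\sum(-1)^i[H^i_c(X,\mathcal K)]\in\bK$.

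\section{Kuranishi families and singularities}\label{kuranishi}

\begin{prop}\label{local}
Let $L$ be primitive, with $L^2=2n>0$.

a) The open set $\nu^{-1}(U_L)\subset P$ has quotient singularities.

b) If $\phi\ge2$ and $L^2\ge4\phi$, then $P$ has a point which is not a quotient singularity. There $P$ is locally the product of a manifold and the variety of traceless $2\phi\times2\phi$ matrices of rank at most one.
\end{prop}

\begin{proof}
We first describe the polystable sheaves $F$ to be examined. In case a), the stable summands of $F$ are supported on $\iota$-invariant curves without common components. Hence they are pairwise distinct, and each is $\tau$-invariant.

In case b), choose $e$ with $e\cdot L=\phi$. Then $L-2e$ is effective. If it is isotropic, say $me'$, then $e\cdot L\le e'\cdot L$ gives $m\le2$, and so $m=1$ because $L$ is primitive. Thus the preimage $D'$ of a general member of $|L-2e|$ is smooth and connected. A general $E\in|f^*e|$ is disjoint from $\iota E$ and meets $D'$ transversally at points $p_1,\dots,p_{2\phi}$.

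For $u\in\C^*$, glue the trivial bundles on $D'$, $E$ and $\iota E$ by $u$ at $p_1,\dots,p_\phi$, by $u^{-1}$ at the other $p_i$, and by the inverse scalars at the points $\iota p_i$. The resulting line bundles are stable and $\tau$-invariant, and $u=1$ gives the structure sheaf. So they all lie in $P$. Their limit as $u\to0$ is
\[
F=F_0\oplus A\oplus\tau A,
\]
where $F_0$ is a line bundle of degree $-2\phi$ on $D'$ and $A$ is a line bundle of degree $-\phi$ on $E$. This sheaf is polystable.

In both cases $\Gamma=\Aut(F)/\C^*$ is a torus. Apply the \'etale slice theorem \cite{AHR} to the quotient by $\tau$ of the stack of semistable sheaves. We obtain a group $\wt\Gamma$ containing $\Gamma$ with index two, an affine $\wt\Gamma$-scheme $X$ with a fixed point $o$, and an \'etale map $X\git\Gamma\to M$ which sends $o$ to $[F]$ and under which $\wt\Gamma/\Gamma$ acts as $\tau$. The completion of $X$ at $o$ is the zero scheme of an equivariant Kuranishi map
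\[
\kappa:\Ext^1(F,F)\longrightarrow\Ext^2(F,F),
\]
whose quadratic term is given by the cup product.

A point of $X$ which represents a $\tau$-invariant stable sheaf is fixed by exactly one element of $\wt\Gamma\smallsetminus\Gamma$, and this element is an involution. The action of $\tau$ on $\Gamma$ is inversion in case a), and $(u,w)\mapsto(w^{-1},u^{-1})$ in case b). In both cases $H^1(\Z/2,\Gamma)=0$, so all such involutions are conjugate under $\Gamma$. Fix one of them, $t$, and let $Z\subset\Gamma$ be its centralizer. The map
\[
X^t\git Z\longrightarrow X\git\Gamma
\]
then sends the stable points bijectively onto the $\tau$-invariant stable points. By \cite{Luna} it is finite, and $o$ is the only point over the image of $o$. Consequently, if $X^t\git Z$ is normal at $o$, it is a local model for $P$.

If $F'$ is a $\tau$-invariant stable sheaf, then $\tau$ acts by $-1$ on $\Ext^2(F',F')$ \cite[Section 4]{ASF}. In case a) we get $\Ext^2(F,F)^t=0$, so $X^t$ is smooth at $o$. Since $Z$ is finite, a) follows.

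In case b) we have $Z\cong\C^*$, $\Ext^2(F,F)^t\cong\Ext^2(A,A)=\C$ and $\Ext^1(A,\tau A)=0$. Hence
\[
\Ext^1(F,F)^t=N_0\oplus N\oplus N^\vee,\qquad N\cong\Ext^1(F_0,A)\cong\C^{2\phi},
\]
and $Z$ acts on the three summands with weights $0,1,-1$. On this space $\kappa$ is a $Z$-invariant function. It vanishes on $N_0$, because the stable summands are unobstructed. In coordinates $u_i$ on $N$ and $v_j$ on $N^\vee$ we can therefore write $\kappa=\sum a_{ij}u_iv_j$, with invariant $a_{ij}$. The matrix $(a_{ij}(0))$ is invertible by Serre duality, so after an equivariant change of coordinates $\kappa=\sum u_iv_i$.

The quotient of this quadric by $Z$ is the product of $N_0$ and the stated variety of matrices. It is normal. The second factor has the resolution $T^*\PP^{2\phi-1}$, which contracts no divisor. So the product is not analytically $\Q$-factorial, whereas quotient singularities are.
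\end{proof}

\section{Hilbert schemes of good curves}\label{hilbert}

In this section $L$ is any primitive effective line bundle, $n=n(L)$ and $U=U_L$. Let $\pi_k:\CC^{[k]}\to U$ be the relative Hilbert scheme of $k$ points of the universal curve. The local system $\eta^{\boxtimes k}$ descends to the symmetric product of $T$. We write $\eta$ also for its pull-backs to $T^{[k]}$ and to $\CC^{[k]}$. Over the smooth curves, the groups $H^1(C,\eta)$ form a variation $\R$ of weight one and rank $2n$. It is the first cohomology of the family of Prym varieties.

We need some facts about a reduced plane curve germ $(C,x)$. Let $\O$ be its complete local ring, $\wt\O$ the normalization, and $\cond$ the conductor. Then $\wt\O/\O$ and $\O/\cond$ have the same length $\delta_x$. Let $Y_x$ be the variety of the $\O$-submodules $J\subset\wt\O$ with $J\wt\O=\wt\O$. It is a locally closed subset of an affine Springer fiber. The free modules form the open subset $\wt\O^*/\O^*$, which is irreducible of dimension $\delta_x$. By the density of the regular orbit \cite[Section 3.10]{Ngo},
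\begin{equation}\label{springer}
\dim\big(Y_x\smallsetminus\wt\O^*/\O^*\big)<\delta_x .
\end{equation}
Every ideal of finite colength is uniquely of the form $t^aJ$, where $J\in Y_x$ and $t^a$ is a monomial in fixed parameters of the branches. Together with Brian\c con's theorem \cite{Br}, this bounds the punctual Hilbert schemes:
\begin{equation}\label{punctual}
\dim\Hilb^\ell_x(C)\le\min(\ell-1,\delta_x)\qquad(\ell\ge1).
\end{equation}
We put $\delta(C)=\sum_x\delta_x$, and we write $\wt C$ for the normalization of $C$.

\begin{lem}\label{smooth}
The locus $\{\delta\ge m\}$ has codimension at least $m$ in $U$, and $\CC^{[k]}$ is smooth of dimension $n+k$.
\end{lem}

\begin{proof}
Let $C$ be good. Then $K$ is non-trivial on every component of $\wt C$, so
\[
H^1(C,L\otimes\cond)=H^1(\wt C,\omega_{\wt C}\otimes K)=0 .
\]
Hence $T_CU=H^0(C,L)$ surjects onto $H^0(L\otimes\O_C/\cond)$, which has dimension $\delta(C)$. At a general point, the tangent space to a family with constant $\delta$ lies in the kernel of this map \cite{DH}. This proves the first assertion.

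The scheme $\CC^{[k]}\subset U\times T^{[k]}$ is the zero locus of a section of a bundle of rank $k$. At a point $(C,\xi)$, the differential of this section is a map
\[
H^0(C,L)\oplus\Hom(I_\xi,\O_\xi)\longrightarrow H^0(L\otimes\O_\xi).
\]
To see that it is onto, it suffices to show that the image of the second summand contains $\cond\cdot\O_\xi$. This is a local question. Let $J\subset\O$ be the ideal of $\xi$, and let $J^\vee=\Hom_\O(J,\O)$, viewed as a fractional ideal. The sequence $0\to\O_T\to I_\xi\to J\to0$ identifies the image with the kernel of the natural map
\[
\O/J\longrightarrow\Ext^1_{\O_T}(J,\O/J)=J^\vee/JJ^\vee .
\]
This kernel is $JJ^\vee/J$. If $J\wt\O=h\wt\O$ with $h\in J$, then $h^{-1}\cond\subset J^\vee$, and so $\cond\subset JJ^\vee$.
\end{proof}

\begin{prop}\label{macdonald}
On $U$ we have $R\pi_{k*}\eta\cong\IC(\Lambda^k\R)[-k]$.
\end{prop}

\begin{proof}
Let $C^\circ$ be the smooth locus of a good curve $C$. Since $\eta$ is non-trivial on every component, $H^*_c(C^\circ,\eta)$ is concentrated in degree one. Hence $H^*_c(\Sym^jC^\circ,\eta)$ is $\Lambda^jH^1_c(C^\circ,\eta)$, placed in degree $j$. This proves the statement over the smooth curves.

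If $C$ is singular, stratify $C^{[k]}$ by the products
\begin{equation}\label{strata}
\Sym^jC^\circ\times\prod_{x\text{ singular}}\Hilb_x^{\ell_x}(C),\qquad j+\sum\ell_x=k .
\end{equation}
On each of them $\eta$ comes from the first factor. By \eqref{punctual} we have $2\dim\Hilb^{\ell}_x(C)\le\ell+\delta_x-1$ for all $\ell\ge0$. Thus $H^i(C^{[k]},\eta)=0$ for $i\ge k+\delta(C)$.

By Lemma \ref{smooth} and the decomposition theorem, $R\pi_{k*}\eta[n+k]$ is a self-dual sum of shifted simple perverse sheaves. Suppose that a proper subvariety of codimension $m$ supports a summand, and let $C$ be its general point. The curve $C$ is singular. By duality some summand contributes to $H^i(C^{[k]},\eta)$ with $i\ge k+m\ge k+\delta(C)$. This is a contradiction.
\end{proof}

We set
\[
\St_L=\bigoplus_{k=0}^{2n}\IC(\Lambda^k\R)[-k]=\bigoplus_{k\ge0}R\pi_{k*}\eta .
\]
The stalks of the $k$-th summand have weights at most $2k$, and $\Lambda^{2n-k}\R\cong\Lambda^k\R(k-n)$. So the stalks of $\St_L$ have weights at most $2n$.

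\begin{lem}\label{top}
For every $C\in U$, the part of weight $2n$ of the class in $\bK$ of the stalk of $\St_L$ at $C$ is $q^n$.
\end{lem}

\begin{proof}
By \eqref{strata},
\[
\sum_k\chi_c(C^{[k]},\eta)z^k=\Big(\sum_j(-z)^j[\Lambda^jH^1_c(C^\circ,\eta)]\Big)\prod_{x}\sum_\ell\chi_c(\Hilb^\ell_x(C),\Q)z^\ell .
\]
Let $\rho_x$ be the number of branches at the singular point $x$, and put $\rho=\sum\rho_x$. The group $H^1_c(C^\circ,\eta)$ is an extension of $H^1(\wt C,\eta)$, which has weight one and rank $2(n-\delta)$, by $\Q^\rho$. So the part of top weight of the first factor is $(qz^2)^{n-\delta}(1-z)^\rho$.

By \eqref{springer}, the ideals $t^aJ$ with given $a$ form a family of dimension $\delta_x$ exactly when $t^a\wt\O^*\subset\O$, that is, when $t^a\in\cond$. There is then one component of this dimension, and it consists of ideals of colength $|a|$. So the part of top weight of the factor at $x$ is $(qz^2)^{\delta_x}(1-z)^{-\rho_x}$. The product of all these terms is $q^nz^{2n}$.
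\end{proof}

\section{The decomposition theorem}\label{decomposition}

Let $L$ be primitive with $L^2=2n>0$, and let $U=U_L$. A \emph{splitting} is an unordered pair $\{L_1,L_2\}$ of line bundles with $L_1+L_2=L$, each of which is either trivial or primitive and effective. Note that $L_1\ne L_2$. We let $U_0$ be a point and put $\St_0=\Q$. For each splitting, addition of divisors is a finite map
\[
s:\{(C_1,C_2)\in U_{L_1}\times U_{L_2}\mid C_1+C_2\in U\}\longrightarrow U .
\]
It is birational onto its image, which has codimension $L_1\cdot L_2$. Distinct splittings have distinct images.

\begin{prop}\label{endoscopy}
Over $U$ we have
\[
R\nu_*\Q\cong\bigoplus_{\{L_1,L_2\}}s_*\big(\St_{L_1}\boxtimes\St_{L_2}\big)[-2L_1\cdot L_2](-L_1\cdot L_2).
\]
\end{prop}

We begin with the top cohomology sheaf.

\begin{lem}\label{components}
Over $U$ we have $R^{2n}\nu_*\Q\cong\bigoplus_{\{L_1,L_2\}}s_*\Q(-n)$.
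\end{lem}

\begin{proof}
Let $C$ be good, with $r$ components, and let $D=f^{-1}(C)$. We first show that the points of $\nu^{-1}(C)$ which are not line bundles form a set of dimension less than $n$.

Let $F$ be a $\tau$-invariant polystable sheaf with support $D$. It is torsion free of rank one, and it generates a line bundle $\wt F$ on $\wt D$. An isomorphism $F\cong\tau F$ gives a rational trivialization of $\wt F\otimes\iota^*\wt F$, whose divisor lies over the singular points of $D$. Fix this divisor, for which there are countably many choices. Then $\wt F$ varies in a coset of $\ker(1+\iota^*)\subset\Pic(\wt D)$, which has dimension $n-\delta(C)$, and the trivialization is unique up to automorphisms of $\wt F$. Given these data, the stalk of $F$ at a point determines by duality its stalk at the conjugate point. So $F$ is determined by a point of $\prod Y_x$, where $x$ runs over the singular points of $C$. The claim follows from \eqref{springer}.

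Next we count the components of the locus of line bundles. Let $\mathbb T$ be the kernel of the norm $f_*\Gm\to\Gm$ on $C$. The map $1-\iota^*$ identifies $f_*\Gm/\Gm$ with $\mathbb T$. Since $D$ is connected and $H^2(C,\Gm)=0$, the two long exact sequences in \'etale cohomology show that $N\mapsto N\otimes\iota^*N^{-1}$ induces an isomorphism
\[
\Pic(D)/f^*\Pic(C)\cong\ker\big(\Nm:\Pic(D)\to\Pic(C)\big).
\]
The multidegree of $N$ modulo two therefore identifies the group of components of $\ker\Nm$ with $(\Z/2)^r$.

As $C$ varies, the $\tau$-invariant line bundles form a smooth group scheme over $U$, and $1-\iota^*$ is a smooth map to it from the relative Picard space. So this group scheme is the disjoint union of three open sets: the image of the bundles of even total degree, the image of those of odd total degree, and the locus of non-trivial norm. The first of these, $p:\G\to U$, contains the zero section and has connected general fiber. It is therefore the locus of line bundles in $\nu^{-1}(U)$. We conclude that $R^{2n}\nu_*\Q=R^{2n}p_!\Q$, and that the stalk at $C$ has a basis indexed by
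\[
\Pi=\{\varepsilon\in(\Z/2)^r\mid\textstyle\sum\varepsilon_i=0\}.
\]

For each splitting, the sign $(-1)^{\deg(N|_{f^{-1}(C_1)})}$ is a locally constant function on $s^*\G$. The trace map weighted by this sign gives a morphism $R^{2n}p_!\Q\to s_*\Q(-n)$. The points over $C$ of all the maps $s$ are the unordered decompositions $C=C_1+C_2$, including the trivial one. These correspond bijectively to the characters of $\Pi$. On stalks, the sum of our morphisms is thus the Fourier transform of $\Pi$, which is an isomorphism.
\end{proof}

We use Ng\^o's theorem \cite{Ngo} in the following form (\cite{dCRS}, \cite[Proposition 1.2]{dCFFM}).

\begin{theorem}[Ng\^o]\label{ngo}
Let $\nu:X\to U$ be a projective morphism of quasi-projective varieties, of pure relative dimension $n$, with $X$ a rational homology manifold. Let a smooth commutative group scheme over $U$, with connected fibers of dimension $n$ and polarizable Tate module, act on $X$ with affine stabilizers. Assume that, for all $m$, the locus where its affine part has dimension at least $m$ has codimension at least $m$. Then
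\[
R\nu_*\Q\cong\bigoplus_{\Sigma}\bigoplus_k\IC_\Sigma(\Lambda^k\R_\Sigma\otimes\mathcal L_\Sigma)[-k-2m_\Sigma](-m_\Sigma).
\]
Here $\Sigma$ runs over finitely many subvarieties of $U$, and $m_\Sigma$ is the codimension of $\Sigma$. On an open subset of $\Sigma$, $\R_\Sigma$ is the first cohomology of the abelian part of the group scheme, which has dimension $n-m_\Sigma$, and $\mathcal L_\Sigma$ is a non-zero variation of weight zero.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{endoscopy}]
The identity component $\G^0$ of $\G$ acts on $\nu^{-1}(U)$ by tensor product. Its affine part over $C$ has dimension $\delta(C)$. A line bundle which stabilizes a sheaf is trivial on $\wt D$, so the stabilizers are affine. The Tate module is polarizable because $\G^0$ is quasi-projective \cite{AF}. By Proposition \ref{local} and Lemma \ref{smooth}, Theorem \ref{ngo} applies. The summand with $\Sigma=U$ is $\St_L$.

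The cohomology sheaf in degree $2n$ of the summand indexed by $\Sigma$ is a direct summand of $R^{2n}\nu_*\Q$. It has support $\Sigma$, and generically it equals $\mathcal L_\Sigma(-n)$. The sheaves $s_*\Q$ of Lemma \ref{components} are indecomposable, since they have generic rank one on an irreducible support and no sections with smaller support. By the Krull--Schmidt theorem, $\Sigma$ is the image of one of the maps $s$, and $\mathcal L_\Sigma=\Q$. Generically on $\Sigma$, the abelian part of $\G^0$ is isogenous to the product of the Prym varieties of $C_1$ and $C_2$. Since $s$ is finite and birational onto $\Sigma$, the summand is the one in the statement.

It remains to see that every non-trivial splitting occurs. Let $C=C_1+C_2$ be general in the image of $s$. It has two components, so it lies in the image of no other non-trivial splitting, and $H^{2n}(\nu^{-1}(C),\Q)=\Q(-n)^2$. In the cohomology of the projective variety $\nu^{-1}(C)$, the weight $2n$ occurs only in degree $2n$. By Lemma \ref{top}, $\St_L$ therefore accounts for just one copy of $\Q(-n)$. The other copy comes from the given splitting.
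\end{proof}

\section{Counting sheaves on the Enriques surface}\label{counting}

\subsection{A local system on moduli spaces}

The topological K-group $K^1(T)\cong H^3(T,\Z)$ has order two. Let $\mathcal E$ be a perfect complex on $T\times X$. Its restriction over a loop in $X$ has a class in $K^0(T\times S^1)=K^0(T)\oplus K^1(T)$. The second component defines a character $\pi_1(X)\to\{\pm1\}$, and hence a local system $\eta_{\mathcal E}$ on $X$.

This construction is multiplicative in exact triangles. It is unchanged if $\mathcal E$ is twisted by a line bundle from $X$. It is also unchanged by autoequivalences of $D^b(T)$ and by duality, because these induce automorphisms of $K^1(T)=\Z/2$. For the family of the points of $T$, a loop is sent to its Poincar\'e dual in $H^3(T,\Z)$, and we recover $\eta$. By multiplicativity, the universal ideal gives on $T^{[k]}$ the local system of Section \ref{hilbert}. From now on we write $\eta$ for all these local systems.

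Put $h_m=\chi_c(T^{[m]},\eta)$, and $h_m=0$ for $m<0$. The decomposition of the Hilbert--Chow morphism \cite{GS} gives, as in \cite{NW},
\begin{equation}\label{goettsche}
\sum_m q^{-m}h_mz^m=\Sym\Big(\sum_{j>0\text{ odd}}q^{-1}[W]z^j+\sum_{j>0\text{ even}}(q^{-1}+10+q)z^j\Big).
\end{equation}

\begin{lem}\label{moduli}
Let $\mathcal M$ be the moduli space of the sheaves $E$ on $T$ with given rank $r>0$, given primitive determinant and given $\ch_2$, which are stable for a general polarization. If $r$ is odd, then $\chi_c(\mathcal M,\eta)=h_m$, where $\chi(E,E)=1-2m$. If $r$ is even, then $\chi_c(\mathcal M,\eta)=0$.
\end{lem}

\begin{proof}
A stable sheaf with $E\cong E\otimes K$ is a direct image from $S$, so its first Chern class is divisible by two. Hence $\Ext^2(E,E)=0$ on $\mathcal M$, which is smooth and projective of dimension $1-\chi(E,E)$, or empty. If $r$ is odd and $m=0$, it is one point \cite[Theorem 4.6]{Yo}.

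In positive dimension we use \cite[Theorems 1.2 and 1.3]{NY}. They give an autoequivalence, possibly composed with duality, which induces a birational map $\mathcal M\dashrightarrow\mathcal M'$. For odd $r$ we have $\mathcal M'=T^{[m]}$. For even $r$, $\mathcal M'$ is a smooth projective moduli space of stable one-dimensional sheaves, whose supports have degree one on some $e$. Either the two spaces are curves, and so isomorphic, or both have torsion canonical bundle. The birational map respects $\eta$, so it lifts to the associated \'etale double covers. Birational projective manifolds with torsion canonical bundle have the same class in $\bK$, by motivic integration \cite{Lo}. Applying this to the spaces and to their covers, we get $\chi_c(\mathcal M,\eta)=\chi_c(\mathcal M',\eta)$. This settles the odd case.

In the even case it suffices to show that $H^*_c(X,\eta)=0$ when $X$ is a connected component of the fiber of the support map of $\mathcal M'$ over a curve $C$. The class of $C$ is not divisible by two. So $C$ has a component $C_0$ of odd multiplicity $a$ whose preimage in $S$ is irreducible. The group $\Pic^0(C)$ acts on $X$, and the action map pulls $\eta$ back to $\mathcal L\boxtimes\eta$ for some local system $\mathcal L$ of rank one.

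We claim that $\mathcal L$ is non-trivial. Choose a rational function on $T$ which is non-constant on $C_0$. For $x$ in an open subset of $C_0$, its level set through $x$ cuts out a Cartier divisor $\xi_x\subset C$ supported at $x$. Fix $F\in X$. After shrinking the open subset, the family $F/F(-\xi_x)$ is an iterated extension of $a$ copies of the family of points $x$. So the local system of the family $F(\xi_{x_0}-\xi_x)$ is the restriction of $\eta^{\otimes a}=\eta$ to an open subset of $C_0$. This is non-trivial, as claimed.

A non-trivial local system of rank one on a connected commutative algebraic group has no cohomology. The automorphism $(N,F)\mapsto(N,N\otimes F)$ now gives
\[
H^*_c(\Pic^0(C),\Q)\otimes H^*_c(X,\eta)\cong H^*_c(\Pic^0(C),\mathcal L)\otimes H^*_c(X,\eta)=0 .\qedhere
\]
\end{proof}

\subsection{Sheaves with a section}

Fix an ample divisor $H$. Let $\T$ be the category of the torsion free sheaves on $T$, including zero, all of whose non-zero torsion free quotients have positive degree. It is closed under extensions, torsion free quotients and tensoring by $K$. For $E\in\T$ we have $\Hom(E,\O)=0$.

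The sheaves in $\T$ with degree at most $a$ and $\ch_2\ge-a$ form a bounded family. Indeed, such a sheaf has at most $a$ slope-stable factors. Each factor satisfies $r^2+2r\ch_2-c_1^2=\chi(E,E)\le2$. With the Hodge index theorem, this leaves finitely many possibilities for their Chern characters.

For a sheaf $E$ of rank $r$ put
\[
\lambda(E)=\det E+\tbinom r2K\in\Pic(T),\qquad w(E)=q^{(\chi(E,E)-r)/2}\,y^{\ch_2(E)}x^{\lambda(E)} .
\]
We integrate over moduli stacks against the measure $\chi_c(-,\eta)$. This is defined in the usual way \cite{Joyce}: one stratifies by quotients $Q/\mathrm{GL}_N$, and gives such a quotient the measure $\chi_c(Q,\eta)/\chi_c(\mathrm{GL}_N,\Q)$. The values lie in the localization of $\bK$ at the non-zero-divisors $q^j-1$. By boundedness, the following formal series, and their products and logarithms, are well defined:
\[
\bA=\int_{\T}w(E),\qquad \bA'=\int_{\T}q^{\chi(E)}w(E),\qquad
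\bZ=\sum_{m\ge0}\ \int_{\O\subsetneq J_1\subseteq\cdots\subseteq J_m}w(J_1)\cdots w(J_m).
\]
In $\bZ$ the $J_i$ are torsion free sheaves of rank one, and the local system is that of their direct sum.

\begin{prop}\label{toda}
We have $\bA'=\bZ\cdot\bA$.
\end{prop}

\begin{proof}
Let $J$ be torsion free of rank one, and let $G\in\T$. The extensions
\begin{equation}\label{extension}
0\to J\to E\to G\otimes K\to0
\end{equation}
form the stack $[\Ext^1(G\otimes K,J)/\Hom(G\otimes K,J)]$. By Serre duality and the symmetry of the Euler form, its class is $q^{\hom(J,G)-\chi(J,G)}$. On the other hand $w(E)=q^{\chi(J,G)}w(J)w(G)$; the term $\binom r2K$ in $\lambda$ is there to make this true. So the integral of $w(E)$ over these extensions is
\begin{equation}\label{hall}
w(J)\,w(G)\,q^{\hom(J,G)} .
\end{equation}
Since $\eta$ is multiplicative, this can be used when $J$ and $G$ vary.

Let $\bB(J)=\int_\T q^{\hom(J,E)}w(E)$. It is the integral of $w(E)$ over the pairs $(E,J\to E)$. Suppose that $J\in\T$. Separate the zero map, and sort the other maps by the saturation $J'$ of their image. By \eqref{hall},
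\begin{equation}\label{recursion}
\bB(J)=\bA+\int_{J\subseteq J'}w(J')\,\bB(J').
\end{equation}

Now do the same for $J=\O$. The zero section contributes $\bA$. The sections whose saturation is larger than $\O$ contribute $(\bZ-1)\bA$, by iteration of \eqref{recursion}. There remain the extensions \eqref{extension} with $J=\O$ and $E\in\T$.

These are exactly the non-split extensions. Indeed, if $E\notin\T$, it has a slope-stable torsion free quotient $Q$ of degree at most zero. As $\Hom(G\otimes K,Q)=0$, the map $\O\to Q$ is non-zero. It is then an isomorphism, and it splits the sequence. The converse is clear.

Since $w(\O)=1$, all the extensions together contribute $\bB(\O)$, and the split ones contribute $\bA'$. Thus
\[
\bB(\O)=\bA+(\bZ-1)\bA+\bB(\O)-\bA' .\qedhere
\]
\end{proof}

\begin{prop}\label{logarithm}
If $L$ is primitive and effective, the coefficient of $x^L$ in $\log\bZ$ is $\Phi_{n(L)}(y)$, where
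\[
\sum_n\Phi_n(y)z^n=\Sym\Big(\sum_{j>0\text{ \rm odd}}\Big(\frac{[W]}q+y+\frac1y+qy+\frac1{qy}\Big)z^j+8\sum_{j>0\text{ \rm even}}z^j\Big).
\]
In particular $\Phi_n(1)=q^{-n}[\sF_n]$.
\end{prop}

\begin{proof}
Refine $\bA$ by a variable which records the rank. Since $\chi(E)=r+\ch_2(E)$ is additive, $\bA'$ is obtained from $\bA$ by rescaling the variables. By Proposition \ref{toda}, $\log\bZ$ is therefore obtained from $\log\bA$ by multiplying each term by $q^{r+\ch_2}-1$ and summing over the ranks.

Fix one term of $\log\bA$ with $\lambda=L$. Only finitely many Chern characters enter into its computation. Take a general rational polarization $H'$ close to $H$. For these Chern characters, we may assume that $H'$-semistable sheaves are $H$-semistable, that the slope filtration for $H'$ refines the one for $H$, and that two $H'$-slopes agree only if the pairs $(r,c_1)$ are proportional.

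If all the slopes of $E_1$ exceed all those of $E_2$, then $\Ext^2(E_2,E_1)=0$. As in \eqref{hall}, the extensions of $E_2$ by $E_1$ then contribute $w(E_1)w(E_2)x^{r_1r_2K}$. The last factor disappears after integration, because in odd rank tensoring by $K$ changes $\lambda$ by $K$ and preserves everything else. So, in the relevant degrees, $\bA$ is the product over all slopes of the series of semistable sheaves. As $L$ is primitive, $(r,L)$ is not a sum of two or more proportional pairs. Our term of $\log\bA$ is therefore the integral of $w$ over the stable sheaves, namely $w(E)\chi_c(\mathcal M,\eta)/(q-1)$.

We apply Lemma \ref{moduli}. Put $n=n(L)$ and $s=r+2\ch_2$, so that $\chi(E,E)=rs-2n$. The coefficient of $x^L$ in $\log\bZ$ is
\[
\sum_{r,s\text{ odd},\ r>0}q^{-m}h_m\,\frac{q^{(1+s)/2}-q^{(1-r)/2}}{q-1}\,y^{(s-r)/2},\qquad m=n-\frac{rs-1}2 .
\]
The terms with $s<0$ cancel under $(r,s)\mapsto(-s,-r)$. Write $r=2i+1$ and $s=2j+1$ in the others. The generating series over $n$ is the product of \eqref{goettsche} and
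\[
\Theta=\sum_{i,j\ge0}\frac{q^{j+1}-q^{-i}}{q-1}\,y^{j-i}z^{2ij+i+j}.
\]
With the notation $(u)_\infty=\prod_{l\ge0}(1-up^l)$, Kronecker's identity reads
\[
\Big(\sum_{i,j\ge0}-\sum_{i,j<0}\Big)X^iY^jp^{ij}=\frac{(p)_\infty^2\,(XY)_\infty\,(p/XY)_\infty}{(X)_\infty(p/X)_\infty(Y)_\infty(p/Y)_\infty}.
\]
For $p=z^2$, $X=z/y$ and $Y=qyz$, its left hand side is $(1-q^{-1})\Theta$. Hence
\[
\Theta=\Sym\Big(\sum_{j>0\text{ odd}}\Big(y+\frac1y+qy+\frac1{qy}\Big)z^j-\sum_{j>0\text{ even}}(q^{-1}+2+q)z^j\Big).
\]
Multiplying by \eqref{goettsche} gives the result.
\end{proof}

\section{Computation of the cohomology}\label{computation}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $c\ge\phi$ is Lemma \ref{numerical}.

Consider the series $\sum a_Lx^L$, where $L$ is effective or trivial and $a_L\in\bK((y^{-1}))$ has coefficients of weights at most $2d(L)$. Since $d$ is superadditive (Lemma \ref{super}), they form a ring. Those for which the weights are at most $2b(L)$ form an ideal, because $b(L+L')\ge b(L)+d(L')$. We write $\equiv$ for congruence modulo this ideal, both for series and for single coefficients. If $L$ is not primitive then $b(L)\ge d(L)$, so every term $a_Lx^L$ of the ring lies in the ideal.

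\emph{Step 1.} In a chain $\O\subsetneq J_1\subseteq\cdots\subseteq J_m$ we have $J_i=I_{\xi_i}(C_i)$, where $0<C_1\le\dots\le C_m$ are curves and $\xi_i\subset C_i$ has finite length $k_i$. Moreover
\[
w(J_i)=q^{-k_i}y^{n(C_i)-k_i}x^{\O(C_i)} .
\]
By Brian\c con's theorem $\dim C_i^{[k_i]}\le k_i$, even if $C_i$ is not reduced. Hence the chains for which $\sum C_i$ lies in a given subset of $|L|$ of dimension $a$ contribute weights at most $2a$. In particular $\bZ$ belongs to our ring. If $m\ge2$, then $\sum C_i$ is not reduced, and so it is not good. By \eqref{bad} and Proposition \ref{logarithm},
\[
1+\sum_{L}\sum_k q^{-k}\chi_c(U_L,R\pi_{k*}\eta)\,y^{n(L)-k}x^L\equiv\bZ\equiv\exp\Big(\sum_{L\text{ primitive}}\Phi_{n(L)}(y)\,x^L\Big).
\]
The coefficients at both ends are Laurent polynomials in $y$, so we may set $y=1$. Put $\sigma_L=q^{-n(L)}\chi_c(U_L,\St_L)$; thus $\sigma_0=1$, and $\sigma_L=0$ if $L$ is effective and not primitive. Proposition \ref{macdonald} and the isomorphism $\Lambda^{2n-k}\R\cong\Lambda^k\R(k-n)$ show that the coefficient of $x^L$ on the left becomes $\sigma_L$. Therefore
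\begin{equation}\label{exp}
\sum_L\sigma_Lx^L\equiv\exp\Big(\sum_{L\text{ primitive}}q^{-n(L)}[\sF_{n(L)}]\,x^L\Big).
\end{equation}

\emph{Step 2.} Now let $L=\O(C)$ and $b=b(L)$. By \eqref{bad} and \eqref{bound}, the cohomology of $\IC_P$ on the projective variety $\nu^{-1}(|L|\smallsetminus U_L)$ vanishes in degrees above $2n+2b$. So its weights are at most $2n+2b$. Over $U_L$ we have $\IC_P=\Q$ by Proposition \ref{local}, and we can apply Proposition \ref{endoscopy}.

For each splitting, the complement of the domain of $s$ in $U_{L_1}\times U_{L_2}$ has dimension at most $b$. The stalks of $(\St_{L_1}\boxtimes\St_{L_2})(-L_1\cdot L_2)$ have weights at most $2n$. So this complement, too, contributes weights at most $2n+2b$. We obtain
\[
q^{-n}\chi_c(P,\IC_P)\equiv\sum_{\{L_1,L_2\}}\sigma_{L_1}\sigma_{L_2}.
\]

\emph{Step 3.} The last sum is half the coefficient of $x^L$ in the square of the left side of \eqref{exp}. An ordered $k$-tuple of numerical classes with sum $[C]$ lifts in $2^{k-1}$ ways to a $k$-tuple of line bundles with sum $L$. Hence
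\[
q^{-n}\chi_c(P,\IC_P)\equiv\sum_{k\ge1}\frac{4^{k-1}}{k!}\sum_{\beta_1+\dots+\beta_k=[C]}\ \prod_{l=1}^k q^{-n(\beta_l)}[\sF_{n(\beta_l)}],
\]
where the $\beta_l$ are primitive and effective. A term in which a class $\beta$ is repeated has weights at most $2d(2\beta)+2d([C]-2\beta)\le2b$, and may be dropped. What remains is $q^{-n}$ times the class of \eqref{formula}.

So $\chi_c(P,\IC_P)$ and the class of \eqref{formula} agree in weights above $2n+2b=4n-2c$. Both are self-dual about the weight $2n$, so they also agree in weights below $2c$. Since $\IH^i(P,\Q)$ is pure of weight $i$, and polarizable Hodge structures form a semisimple category, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
By Lemma \ref{numerical}, the summands of \eqref{formula} with $k\ge2$ have weights at least $2\phi$. So only $\sF_n$ matters. Among the generators in \eqref{fock} there is one of weight zero, attached to $z^1$. In weight $2j>0$ there are $14$ generators if $j$ is odd, and $1+8+1$ if $j$ is even. For a generator of weight $i>0$, the exponent of $z$ is at most $3i/4$. So in weights $i\le4n/3$ the dimensions of $\sF_n$ are those of the polynomial algebra on the generators of positive weight. This range contains $i\le2\phi-2$, because $2n\ge\phi^2$. The odd weights do not occur.
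\end{proof}

\begin{proof}[Proof of Theorem \ref{main_orb}]
The variety $P$ is smooth over the irreducible good curves. By Lemma \ref{numerical} the other curves form a set of codimension at least $\phi\ge2$. By the properties of the symplectic strata recalled in Section \ref{notation}, the singular locus of $P$ has codimension at least four. So $P$ is terminal \cite{Na}, and $H^i(P_{reg},\Q)=\IH^i(P,\Q)$ for $i\le2$.

By Corollary \ref{stable} we have $H^1(P_{reg},\Q)=0$. Hence the rational divisor class group of $P$ embeds in the space of Hodge classes of $W\oplus\Q(-1)^2$. This space has dimension two, since $T$ is general. It is spanned by an ample class and by $\nu^*\O(1)$. Thus $P$ is $\Q$-factorial and terminal, and every projective birational crepant morphism from a normal variety to $P$ is an isomorphism.

Outside the three listed cases we have $C^2\ge4\phi$, so i) follows from Proposition \ref{local} b). In the three cases $c=\infty$ and every curve in $|C|$ is good. By Proposition \ref{local} a), $P$ has quotient singularities, so $H^*(P,\Q)=\IH^*(P,\Q)$. The table follows from Theorem \ref{main} and Lemma \ref{three}. For $g=6$, for example, the multiplicities are $4\cdot10$, $4\cdot45$ and $4\cdot126+16\cdot45$. The Betti numbers are read from the following identities, in which Tate twists are omitted and the summands are centered at the middle degree:
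\begin{gather*}
\sF_2=\Sym^2\sV+8,\qquad \sF_3=\Sym^3\sV+9\,\sV,\\
\sF_5=\Sym^5\sV+8\Sym^3\sV+\sV\otimes\Sym^2\sV+53\,\sV .\qedhere
\end{gather*}
\end{proof}

\section{Further remarks}\label{remarks}

1) In Theorem \ref{main} the hypothesis $\phi\ge2$ is used only to bound $c$ from below. For $g=2$ we have $c=\infty$, and \eqref{formula} is $\sV\oplus\Q(-1)^4$, of dimension $20$. This agrees with \cite[Section 6]{ASF}, where $P$ is shown to be a K3 surface with four nodes.

2) The Betti numbers depend on the class of $C$ from degree $2\phi$ on, also outside the orbifold cases. For instance, let $C=2e+e'$ with $e\cdot e'=2$, so that $g=5$ and $\phi=2$. The only isotropic class of degree two is $e$, and $c=3$. Theorem \ref{main} gives $\dim\IH^4(P)=115+4$.

3) One would like a formula in all degrees for every linear system. Proposition \ref{toda} is exact, but two things are missing. The first is the analogue of Propositions \ref{macdonald} and \ref{endoscopy} over the curves which are not reduced, or which have a component that splits in $S$. The second is the coefficient of $\log\bZ$ at non-primitive classes. We expect these classes to add terms to \eqref{formula} in the degrees that we have left out.

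\appendix
\section{Classes on an Enriques surface}

Two effective classes have positive product, unless they are isotropic and proportional. If $\beta^2>0$ and $e\cdot\beta=\phi(\beta)$, then $(\beta-e)^2\ge0$, so $\beta-e$ is effective. By induction on the square, an effective class of positive square is a sum of at least two primitive isotropic effective classes.

\begin{lem}\label{super}
For effective classes $\alpha$ and $\beta$ we have $d(\alpha+\beta)\ge d(\alpha)+d(\beta)$.
\end{lem}

\begin{proof}
This is clear if the two classes are isotropic and proportional. Otherwise $d(\alpha+\beta)=n(\alpha)+n(\beta)+\alpha\cdot\beta$. If $\alpha=me$, then $\alpha\cdot\beta\ge m$. So in every case $d(\alpha)-n(\alpha)\le\frac12\alpha\cdot\beta$, and the same holds for $\beta$.
\end{proof}

\begin{lem}\label{numerical}
Let $L$ be a primitive effective class with $L^2=2g-2>0$ and $\phi\ge2$.

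a) If $L=\alpha+\beta$ with $\alpha$ and $\beta$ effective, then $\alpha\cdot\beta\ge\phi$.

b) We have $c(L)\ge\phi$.

c) We have $c(L)=\infty$ if and only if $L^2<4\phi$, if and only if $(g,\phi)$ is $(3,2)$, $(4,2)$ or $(6,3)$.
\end{lem}

\begin{proof}
a) If $\alpha=me$, then $\alpha\cdot\beta=me\cdot L\ge m\phi$. If both squares are positive, put $a=\alpha\cdot\beta$. The Hodge index theorem gives $\alpha^2\beta^2\le a^2$, so $a\ge2$ and $\alpha^2+\beta^2\le2+a^2/2$. Hence $\phi^2\le L^2\le(a+2)^2/2<(a+1)^2$.

b) Since $L$ is primitive, the class $\beta=L-\alpha$ in \eqref{defb} is non-zero. If neither $\alpha$ nor $\beta$ is of the form $me$ with $m\ge2$, then $n(L)-d(\alpha)-d(\beta)=\alpha\cdot\beta\ge\phi$. Otherwise let $m$ be the largest multiplicity that occurs. The same number is then at least $m\phi-m\ge\phi$.

c) Every non-primitive effective class is $2e$ plus an effective or zero class, for some $e$. So $c(L)$ is finite if and only if some $L-2e$ is effective, that is, if and only if $L^2\ge4\phi$. The solutions of $\phi^2\le2g-2<4\phi$ with $\phi\ge2$ are the three listed pairs.
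\end{proof}

\begin{lem}\label{three}
In the three cases above, the decompositions of $L$ into $k\ge2$ effective classes have distinct primitive parts. Sorted by $(n(\beta_1),\dots,n(\beta_k))$, their numbers are as follows.
\[
\begin{array}{c|cccc}
g&(2,0)&(1,0)&(0,0)&(0,0,0)\\ \hline
3&0&0&9&0\\
4&0&3&28&1\\
6&10&45&126&45
\end{array}
\]
\end{lem}

\begin{proof}
The parts are distinct and primitive because $c(L)=\infty$. The degree $\beta\cdot L$ of a part is at least $\phi$, and at least $2\phi$ if $\beta^2>0$. The degrees add up to $L^2<4\phi$. So a decomposition is either $e+(L-e)$, with $\phi\le e\cdot L\le L^2/2$, or a sum of three isotropic classes.

Up to isometry, $L$ is the fundamental weight of square $4$, $6$ or $10$ of the root lattice $\NS(T)$ of type $T_{2,3,7}$ \cite[Chapter II]{CD}. Its orthogonal complement is the negative definite lattice $D_9$, $A_2\oplus E_7$ or $A_9$, respectively. Orthogonal projection identifies the isotropic classes of degree $a$ with the vectors of square $-a^2/L^2$ in one coset of $L^\perp$ in its dual. In each of our cases these are the minimal vectors of the coset. For $g=3$ there are $18$ of degree $2$. For $g=4$ there are $3$ and $56$, of degrees $2$ and $3$. For $g=6$ there are $10$, $45$ and $252$, of degrees $3$, $4$ and $5$. We have $n(L-e)=n(L)-a$, and the classes of degree $L^2/2$ come in pairs. This gives the first three columns.

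Three isotropic parts must have degrees $(2,2,2)$ if $g=4$ and $(3,3,4)$ if $g=6$, and they cannot occur if $g=3$. For $g=4$ the three classes of degree two add up to $L$. For $g=6$ any two of the ten classes of degree three have product one, so their sum differs from $L$ by an isotropic class. This gives the last column.
\end{proof}

\end{document}
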